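\documentclass[12pt]{article}
\usepackage{amsmath} \usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\df}{\operatorname{def}}
\newcommand{\step}[1]{\vspace{3mm}\noindent{\bf #1}}

\begin{document}

\title{Deleting $3g$ edges makes the square of a cubic graph of Euler genus $g$ $7$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph of maximum degree at most $3$ and Euler genus $g$ has a set of at most $3g$ edges whose deletion leaves a graph with a $7$-colorable square. The case $g=0$ is Thomassen's theorem on Wegner's conjecture. For every $g$ there are graphs in which $2g$ edges must be deleted. The proof needs neither the $4$-Color Theorem nor a computer.
\end{abstract}

\section{Introduction}

We prove that in every graph of maximum degree at most $3$ and Euler genus $g$ one can delete at most $3g$ edges so that the square of the remaining graph is $7$-colorable. In particular, seven colors suffice for all but $6g$ vertices of the square, however large the graph is. For $g=0$ this was conjectured by Wegner~\cite{w}. It was proved by Thomassen~\cite{t}, using the $4$-Color Theorem, and by Hartke, Jahanbekam and Thomas~\cite{hjt}, using a computer. Our proof does not rely on the planar case.

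The factor $3$ cannot be lowered below $2$. As Cranston and Kim~\cite{ck} observed, if an edge is deleted from the Petersen graph, then the eight vertices not incident with it still form a clique in the square. So $2g$ edges must be deleted from the union of $g$ disjoint Petersen graphs, which has Euler genus $g$. We do not know whether $2g$ edges always suffice.

Two earlier results apply to nonplanar graphs. Cranston and Kim~\cite{ck} proved that eight colors suffice for the square of every connected graph of maximum degree $3$ other than the Petersen graph. For seven colors one can delete edges until the graph is planar and then apply \cite{t}. By a theorem of Djidjev and Venkatesan~\cite{dv} this takes $O(\sqrt{gn})$ edges in a graph with $n$ vertices, and that order of magnitude is needed for planarity. We know of no earlier bound that is independent of $n$, even for the torus or the projective plane. The analogous question for ordinary $4$-colorings of embedded graphs was raised by Albertson, see \cite{jt}.

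Other work has gone in different directions. Kim, Lian, Nakamoto and Ozeki~\cite{klno} proved the list version of the $7$-color theorem for planar graphs without $5$-cycles, and the preprint \cite{large} proves Wegner's conjecture for planar graphs of sufficiently large maximum degree. We address neither lists nor larger degrees. More references are in the survey \cite{c}.

\section{Terminology and notation}

For embeddings we follow \cite{mt}. Graphs other than duals and contractions have no loops or multiple edges. A \emph{$k$-vertex} is a vertex of degree $k$. The \emph{Euler genus} of a graph is the least Euler genus of a surface in which it embeds. We use the standard facts that it is additive over components, and that an embedding of a connected graph which attains it is a $2$-cell embedding.

Two vertices \emph{see} each other if their distance is $1$ or $2$, that is, if they are adjacent in the \emph{square}. In this paper a \emph{coloring} of a graph assigns colors from $1,\ldots,7$ so that no vertex sees a vertex of its own color. The colors $1,2,3$ are \emph{blue}, and $4,5,6,7$ are \emph{red}. We write $\df(G)$ for the least size of an edge set $S$ such that $G-S$ has a coloring. This number does not increase when we pass to a subgraph.

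Two faces of an embedded graph are \emph{adjacent}, or \emph{neighbors}, if they share an edge. A set of faces is regarded as an induced subgraph of the dual, so we may speak of its paths, components and blocks. A \emph{triangle} is a face of length $3$, a \emph{pentagon} is a face of length $5$, and a face is \emph{large} if it is not a triangle.

\section{Removing faces from a cubic graph}

From Thomassen~\cite{t} we take the idea of splitting the seven colors into three blue and four red ones, and of proving a stronger statement in which the class of certain boundary vertices is prescribed. In \cite{t} the red vertices are colored by the $4$-Color Theorem, which is not available on other surfaces. Here they are colored directly.

We remove one face, or two adjacent faces, at a time. Most vertices of these faces are colored blue, along paths. The others are set aside and colored red at the end. What remains consists of smaller pieces, which are colored by induction, and of edges connecting the pieces. If the connections are tree-like, then the colorings can be combined by the following lemma. Otherwise we delete edges, and the genus pays for them.

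\begin{lemma}\label{join}
Let $G_1,G_2$ be disjoint colored graphs, and let $A$ be a set of at least four colors. For $i=1,2$, let $v_i$ be a vertex of degree at most $2$ in $G_i$ whose color is in $A$. Then the colors of $A$ can be permuted in $G_2$ so that we obtain a coloring of $(G_1\cup G_2)+v_1v_2$.
\end{lemma}

\emph{Proof.} Choose $\alpha_i\in A$ appearing neither on $v_i$ nor on its neighbors. In $G_2$, send the color of $v_2$ to $\alpha_1$, and send $\alpha_2$ to the color of $v_1$.

\vspace{3mm}

The blue paths are handled by the next lemma.

\begin{lemma}\label{path}
Consider the blue colorings of a path $P$ in which one end has a given color. If $|V(P)|\equiv 1 \pmod 3$, then the other end has the same color. Otherwise it can have either of the two other colors. Consequently, $P$ has a blue coloring in which each end avoids one prescribed color.
\end{lemma}

\emph{Proof.} The blue colorings are those which repeat a permutation of $1,2,3$ periodically. For the last assertion, note that two $2$-subsets of $\{1,2,3\}$ have a common element and also have distinct representatives.

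\section{Coloring a connected set of faces}

For a connected set $T$ of faces, let $H(T)$ be the union of their boundaries, and put
$$\beta(T)=|E(H(T))|-|V(H(T))|+1-|T|.$$

\begin{theorem}\label{t1}
Let $G$ be a connected cubic graph with more than $7$ vertices, $2$-cell embedded in a surface. Let $T$ be a set of faces, and put $H=H(T)$. Suppose that:

$(c_1)$: The dual of $G$ has no loops or multiple edges.

$(c_2)$: Any three pairwise adjacent faces have a common vertex or are the three neighbors of a triangle.

$(c_3)$: Every $4$-cycle of the dual separates the surface.

$(c_4)$: Both $T$ and its complement are nonempty and connected, and the complement is not a single triangle.

$(c_5)$: $T$ is not a single pentagon.

\noindent Let each $2$-vertex of $H$ be given a blue color as its \emph{label}. Then there are a set $S$ of at most $3\beta(T)$ edges and a coloring of $H-S$ such that:

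$(i)$: Every $2$-vertex of $H$ is red.

$(ii)$: No neighbor in $H$ of a $2$-vertex $v$ is colored with the label of $v$.
\end{theorem}

We first record three consequences of the hypotheses.

\vspace{3mm}

(F1) \emph{Every face is bounded by a cycle, and two of its vertices see each other only if they do so along that cycle.}

The first part holds because $G$ is cubic and the dual has no loop. Suppose that two vertices $x,y$ of a face $F$ are joined by a path of length at most $2$ with no edge on $F$. This path lies on another face, which contains an edge of $F$ at $x$ and one at $y$. By $(c_1)$ these are the same edge.

\vspace{3mm}

(F2) \emph{No two triangles are adjacent. The large neighbors of a large face $E$, in their cyclic order around $E$, form an induced cycle of the dual.}

By $(c_1)$, two adjacent triangles would force $G=K_4$, and a large face with only two large neighbors would force $G$ to be the prism with six vertices. By $(c_2)$, two large neighbors of $E$ are adjacent precisely when they are consecutive around $E$ or have just a triangle between them.

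\vspace{3mm}

(F3) \emph{A triangle whose three neighbors are in $T$ is itself in $T$.} This follows from $(c_4)$.

\vspace{3mm}

\emph{Proof of Theorem \ref{t1}.}
Fix $G$, and let $T$, with its labels, be a counterexample with $|T|$ minimum. Every integer $\ell\ge3$ other than $5$ is a sum of $3$'s and $4$'s, so a cycle of length $\ell$ has a red coloring. Hence $|T|\ge2$. Degrees and distances of vertices refer to $H$ unless we say otherwise.

An edge is \emph{outer} if exactly one of its two faces is in $T$. A face of $T$ is a \emph{rim face} if it has an outer edge, and \emph{interior} otherwise. The $2$-vertices are the vertices lying on exactly one face of $T$, and both their edges are outer. A blue color is \emph{permitted} at a vertex if it is not the label of a neighbor. All three blue colors are permitted at a vertex lying on three faces of $T$.

\step{Claim 1.} \emph{Let $H'$ be a proper subgraph of $H$, and let $T'$ consist of the faces of $T$ whose boundaries are in $H'$. Suppose that each face of $T\setminus T'$ can be reached from the complement of $T$ by crossing only edges not in $H'$, and that none of the components $T_1,\ldots,T_m$ of $T'$ is a single pentagon. Put $H_i=H(T_i)$, and let $\sigma$ be the cycle rank of the multigraph obtained from $H'$ by contracting all edges of the $H_i$.}

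\emph{Then, for any labels on the $2$-vertices of the $H_i$, there are a set $S$ of at most $3\beta(T)-2\sigma$ edges and a coloring of $H'-S$ which satisfies $(i),(ii)$ on each $H_i$ and makes all other vertices red.}

\vspace{3mm}

Each $T_i$ satisfies $(c_4)$, because every other component of $T'$ has a neighbor in $T\setminus T'$. The graphs $H_i$ are disjoint since $G$ is cubic.

We work modulo $2$. The boundaries of the faces in $T$ are linearly independent, so $\beta(T)$ is the dimension of the cycle space of $H$ modulo these boundaries. The corresponding quotient for $H'$ and $T'$ has dimension $\sum\beta(T_i)+\sigma$. Suppose that the boundaries of a set $Y\subseteq T$ sum to a subgraph of $H'$. Then each edge not in $H'$ has both or neither of its faces in $Y$, and so $Y\subseteq T'$. Thus the second quotient injects into the first, and
$$\sum\beta(T_i)+\sigma\le\beta(T).$$

Apply the theorem to each $T_i$, and color the vertices outside the $H_i$ red. Delete $\sigma$ further edges so that the contracted graph becomes a forest. The edges of this forest have red ends. We add them one at a time by Lemma~\ref{join}, permuting only red colors. In total we have deleted at most $3\sum\beta(T_i)+\sigma\le3\beta(T)-2\sigma$ edges. This proves Claim 1.

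\vspace{3mm}

When we use Claim 1, a $2$-vertex of $H$ lying in some $H_i$ always keeps its label. The coloring obtained then violates neither $(i)$ nor $(ii)$ for $H$, since a blue vertex has all three of its edges in one $H_i$.

Call a nonempty set $X\subseteq V(H)$ \emph{removable} if each component of $H[X]$ contains an end of an outer edge, and there is a set $Z$ of $3$-vertices with the following properties.

$(r_1)$: Every face of $T$ which meets $Z$ also meets $X$, and every vertex of $X$ has at most one neighbor outside $X\cup Z$.

$(r_2)$: $Z$ can be given permitted blue colors so that no vertex of $Z$ sees another of the same color.

$(r_3)$: Whatever colors the vertices outside $X\cup Z$ have, $X\setminus Z$ can be given red colors so that none of its vertices sees a vertex of its own color.

We usually verify $(r_3)$ by a \emph{good order} of $X\setminus Z$. This is an order in which each vertex sees at most three vertices that precede it or lie outside $X\cup Z$.

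\step{Claim 2.} \emph{If $X$ is removable, then the set of faces of $T$ disjoint from $X$ has a component which is a single pentagon.}

\vspace{3mm}

Otherwise Claim 1 applies to $H'=H-X$. By $(r_1)$, $Z$ is disjoint from the $H_i$. Color $Z$ as in $(r_2)$. A vertex of $H_i$ with a neighbor in $Z$ has just one such neighbor, and it is a $2$-vertex of $H_i$ but not of $H$. We label it with the color of that neighbor.

Take the coloring from Claim 1, give the vertices of $Z$ their blue colors, and color $X\setminus Z$ by $(r_3)$. By $(r_1)$, no two vertices outside $X\cup Z$ have a common neighbor in $X$. A blue vertex of $H_i$ can see a vertex of $Z$ only through one of the newly labelled vertices, and then their colors differ. So $T$ is not a counterexample. This proves Claim 2.

\step{Claim 3.} \emph{Every face of $T$ has at least two neighbors in $T$.}

\vspace{3mm}

Suppose that $E$ is the only neighbor in $T$ of some face of $T$. Let $L_1,\ldots,L_n$ be all faces of $T$ whose only neighbor in $T$ is $E$, in cyclic order around $E$. Write $v^-,v^+$ for the predecessor and successor of a vertex $v$ on $E$. Let $L_i$ meet $E$ in the edge $p_iq_i$, where $q_i=p_i^+$. The edges $p_i^-p_i$ and $q_iq_i^+$ are outer.

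The rest of $L_i$ is a path $b_1\ldots b_k$ of $2$-vertices with $b_1$ adjacent to $p_i$. If $p_i\in Z$, then this path can be appended to a good order as $b_1,b_k,b_{k-1},\ldots,b_2$. Indeed, $b_1$ has to avoid at most $p_i^-,q_i,q_i^+$. Each later vertex has to avoid at most $b_1$ and the two vertices following it on the path $b_1\ldots b_kq_iq_i^+$.

Suppose first that $q_i^+=p_{i+1}$ for all $i$ modulo $n$. Then $n\ge2$ and $T=\{E,L_1,\ldots,L_n\}$. Put $X=V(H)$, and color $Z=\{q_1,p_2,\ldots,p_n\}$ in this order. Each vertex has to avoid one label and at most one earlier color. A good order starts with $q_2,\ldots,q_n,p_1$ and continues with the paths above, where $p_1$ and $q_1$ exchange roles. This contradicts Claim 2.

So we may assume that $q_n^+\ne p_1$. Let $X$ consist of $q_n$ and the $2$-vertices of all the $L_i$. Put $p_1,\ldots,p_n$ in $Z$ and color them in this order. Besides one label from $L_i$, the vertex $p_i$ has to avoid at most one color. This is the label of $p_i^-$ if $p_i^-$ is a $2$-vertex, and the color of $p_{i-1}$ if $p_i^-=q_{i-1}$.

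If $q_n^+$ is a $2$-vertex, let $q_n$ be first in the good order. It has to avoid only $p_n^-,q_n^+,q_n^{++}$. If $q_n^+$ is a $3$-vertex, then $q_n^+q_n^{++}$ is not outer, so $q_n^{++}\ne p_1$. We then add $q_n$ to $Z$, as it has to avoid only one label and the color of $p_n$.

Thus $X$ is removable. The faces of $T$ meeting $X$ are $E,L_1,\ldots,L_n$. The pentagon given by Claim 2 therefore has $E$ as its only neighbor in $T$, but it is not one of the $L_i$. This contradiction proves Claim 3.

\vspace{3mm}

A \emph{run} of a rim face $F$ is a maximal sequence of neighbors of $F$ which are consecutive around $F$ and belong to $T$.

\step{Claim 4.} \emph{Distinct runs of a face $F$ lie in distinct components of $T-F$.}

\vspace{3mm}

Suppose that two runs lie in the same component. Choose outer edges $e,e'$ of $F$, one on each of the two parts of $F$ between these runs. By Claim 3, we can apply Claim 1 to $H'=H-e$, where $T'=T-F$. The edge $e'$ lies on a cycle of $H'$ and in no $H_i$, so $\sigma\ge1$. We may therefore add $e$ to $S$, and $T$ is not a counterexample. This proves Claim 4.

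\vspace{3mm}

Let $B$ be an endblock of $T$. It is $2$-connected by Claim 3. If $B\ne T$, let $F_0$ be the cutvertex of $T$ in $B$, and put $B^*=B-F_0$. If $B=T$, put $B^*=B$; statements about $F_0$ are then void. All neighbors in $T$ of a face of $B^*$ belong to $B$. \emph{From now on, a neighbor of a face of $B$ means a neighbor in $B$.} For $M\subseteq B^*$, let $N[M]$ consist of the faces in $M$ and their neighbors.

By Claim 4, the neighbors of a rim face $F\in B$ form a single run. Its first and last faces are distinct, and we call them the \emph{end neighbors} of $F$. They are the neighbors whose common edge with $F$ has an end on a face outside $T$. So they are rim faces, and $F$ is an end neighbor of each of them. In particular, $B^*$ contains a rim face.

For a rim face $F\in B^*$ with $n$ neighbors we use the following notation. The outer edges of $F$ form a path $ub_1\ldots b_kw$, where $k=k(F)\ge0$ is the number of $2$-vertices of $F$. The other edges form a path $uz_1\ldots z_{n-1}w$, and each $z_i$ lies on three faces of $T$. Let $u',w'$ be the neighbors of $u,w$ outside $F$. We call $F$ \emph{flanked} if $k\ge1$ and $u'$ or $w'$ is a $2$-vertex.

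Each of $u,w$ has at least one permitted color, and at least two if $F$ is not flanked. If two faces of $B^*$ are end neighbors and both contain $2$-vertices, then both are flanked. We say that a set $M$ of faces is removable if the set of its vertices is.

\step{Claim 5.} \emph{Let $F\in B^*$ be a rim face.}

\emph{(a) If $F$ is flanked, or $k\ge2$, or $n=2$, then $\{F\}$ is removable.}

\noindent\emph{Let $F'\in B^*$ be a neighbor of $F$ such that no triangle of $T$ is adjacent to both. Then $\{F,F'\}$ is removable in each of the following cases.}

\emph{(b) $F'$ is interior and $k=0$.}

\emph{(c) $F'$ is an interior triangle, $k=1$, and $F$ is not flanked.}

\emph{(d) $F'$ is an end neighbor of $F$ and $k(F')=0$.}

\vspace{3mm}

Let $X$ be the vertex set of the face or faces in question. We take $Z\subseteq X$, so $(r_1)$ is clear.

For (a), suppose first that $F$ is flanked, say $w'$ is a $2$-vertex. Put $Z=\{u,z_1,\ldots,z_{n-1}\}$ and color it periodically, starting with a permitted color at $u$. By (F1) this satisfies $(r_2)$. The order $w,b_k,\ldots,b_1$ is good. For $w$ has to avoid only $w'$, the other neighbor of $w'$, and the neighbor of $z_{n-1}$ outside $F$. Each $b_i$ has to avoid at most $u'$ and the two vertices following it on $b_1\ldots b_kww'$.

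If $F$ is not flanked, put $w$ in $Z$ as well. When $k\ge2$, we color $Z$ by Lemma~\ref{path}. When $n=2$, we give $u,w$ distinct permitted colors and $z_1$ the third color. The order $b_k,\ldots,b_1$ is good. This proves (a).

In the other cases let $cd$ be the common edge of $F,F'$, and let $Z$ consist of the $3$-vertices of $X$ other than $c,d$. We first determine when a vertex $p\in Z$ on $F$ sees a vertex $q\in Z$ on $F'$. Consider a path of length at most $2$ from $p$ to $q$ which has no edge on $F$ or $F'$. It lies on a face $E$ adjacent to both.

If $E\in T$, then by $(c_2)$, (F3) and the assumption on triangles, $E$ contains $c$ or $d$. By $(c_1)$, both $p$ and $q$ are adjacent to that vertex. The path then has length $2$, since $E$ is not a triangle. An edge $pq$ would lie on a face of $T$, so there is no such edge. If $E\notin T$, then both edges of the path are outer. This can happen only in case (d), with $p,q$ on outer edges. Apart from this one possible pair, $p$ sees $q$ only if both are adjacent to $c$ or both are adjacent to $d$.

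In cases (b) and (c), the vertices $c,d$ are among the $z_i$. Give $u,w$ distinct permitted colors and continue periodically along $F$ from both of them. Then color the path $F'-c-d$ by Lemma~\ref{path}, each end avoiding one color. This gives $(r_2)$.

Each of $c,d$ sees at most two vertices outside $X$, so $c,d$ is a good order in case (b). In case (c), the order $c,d,b_1$ is good unless $F$ is a pentagon, say $ucdwb_1u$. In that event let $r$ be the neighbor outside $X$ of the third vertex of $F'$. Outside $X$, the vertices $b_1,c,d$ see $\{u',w'\}$, $\{u',r\}$, $\{w',r\}$, respectively. These three pairs cannot all carry the same two distinct colors. So each of $b_1,c,d$ has at least two red colors available, and together they have at least three. Hence they can be given distinct colors.

In case (d), let $c=w$ and $d=z_{n-1}$, and let $cv$ be the outer edge of $F'$. Now $Z$ consists of two paths, which lead from $u$ and from $v$ to the two neighbors of $d$ other than $c$. The exceptional pair above is $u,v$. As $v$ has two permitted colors, we can give $u,v$ distinct permitted colors. By Lemma~\ref{path}, we can continue so that the two neighbors of $d$ get distinct colors as well. This gives $(r_2)$.

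The order $d,b_1,c,b_k,\ldots,b_2$, which is just $d,c$ when $k=0$, is good. Indeed, $d$ sees at most two vertices outside $X$, and $b_1$ has to avoid at most $u',d$. The vertex $c$ has to avoid at most $d$, the neighbor of $v$ outside $X$, and one of $u',b_1$. Each remaining $b_i$ has to avoid at most $b_1$ and the two vertices following it on $b_1\ldots b_kcd$. This proves Claim 5.

\vspace{3mm}

Call a rim face $F\in B^*$ \emph{light} if $N[F]=N[M]$ for some removable $M\subseteq B^*$. The neighbors of a triangle are pairwise adjacent. So, by Claim 5, $F$ is light if it satisfies the assumption in (a) or has an interior triangle as a neighbor.

By Claim 2, every removable $M\subseteq B^*$ \emph{isolates} a pentagon $P\in T\setminus N[M]$, in the sense that all neighbors of $P$ in $T$ belong to $N[M]$. By Claim 3, $P\in B^*$. No neighbor of $P$ is a triangle, since otherwise $P$ would be in $N[M]$. Hence Claim 5(d) gives:

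\vspace{3mm}

$(*)$ \emph{If $P$ is a pentagon isolated by some removable set, and $f\in B^*$ is an end neighbor of $P$, then either $\{f,P\}$ is removable, or both $f$ and $P$ are flanked.}

\vspace{3mm}

It remains to find a removable set which isolates no pentagon.

\step{Claim 6.} \emph{The end neighbors $f,f'$ of a rim face $F\in B^*$ are nonadjacent.}

\vspace{3mm}

Otherwise, by $(c_2)$ and (F3), the run of $F$ is $f,f'$ or $f,t,f'$, where $t$ is an interior triangle. So $F$ is light, and the corresponding set isolates a pentagon $P$ whose neighbors are exactly $f,f'$. Then $f$ has end neighbors $F$ and $P$, and its run is $F,f',P$ or $F,t,f',P$. The same holds with $f,f'$ interchanged. Hence $B$ consists of $F,f,f',P$ and possibly $t$.

We may assume that $f\in B^*$. Then $N[f]=B$, and by $(*)$ one of $\{f,P\}$, $\{f\}$ is removable. It isolates no pentagon, which proves Claim 6.

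\vspace{3mm}

Thus every face of $B^*$ has at least three neighbors, and no rim face of $B$ is a triangle. (The face $F_0$ has two runs, so it is large and is adjacent to a large face outside $B$.) Together with (F2) this gives:

\vspace{3mm}

$(**)$ \emph{The large neighbors of a large face $E\in B$ induce a cycle if $E$ is interior, and a path between the end neighbors if $E$ is a rim face. So, once such a cycle or path has been found among them, there are no further large neighbors.}

\vspace{3mm}

A \emph{chord} is a pair of adjacent rim faces of $B$ which are not end neighbors. A rim face is \emph{free} if it belongs to no chord. A \emph{free pair} consists of two free faces of $B^*$ which are end neighbors.

\step{Claim 7.} \emph{There is a free pair. If $B$ has a chord and $F_0$ is free, then there is a free pair neither of whose faces is adjacent to $F_0$.}

\vspace{3mm}

If there is no chord, take a rim face of $B^*$ and an end neighbor other than $F_0$. So assume that chords exist. For a chord $\{a,b\}$, the third faces at the two ends of the common edge of $a,b$ belong to $B$. We call them its \emph{apices}.

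The apices lie in distinct components of $B-a-b$. Suppose not, and let $H'$ be obtained from $H$ by deleting one outer edge of $a$ and one of $b$. Then $T'=T-a-b$, and Claim 1 applies because of Claims 3 and 6. The common edge of $a,b$ becomes a loop in the contracted graph, so $\sigma\ge1$. We may therefore add the two deleted edges to $S$, a contradiction.

Choose a chord $\{a,b\}$ and a component $K$ of $B-a-b$ which contains an apex but not $F_0$, with $|K|$ minimum. Suppose that $a'\in K$ belongs to a chord $\{a',b'\}$. Then $b'\in K\cup\{a,b\}$. Every component of $B-a-b$ is adjacent to both $a$ and $b$, so $B-K-b'$ is connected. One apex of $\{a',b'\}$ thus lies in a component of $B-a'-b'$ contained in $K-a'$. This contradicts the choice of $K$, so all rim faces in $K$ are free.

Follow the run of $a$ from $b$ through the apex in $K$. It ends in a rim face $F\in K$. One end neighbor of $F$ is $a$. The other is not $b$, by Claim 6, and so it is in $K$. This is a free pair whose neighbors all lie in $K\cup\{a,b\}$. Claim 7 follows.

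\vspace{3mm}

For several removable sets $M$ we shall now describe a \emph{frontier}. This is an induced path $Q$ of large faces in $N[M]$ which contains every large face of $N[M]$ having a large neighbor outside $N[M]$. Let $P$ be a pentagon isolated by $M$. By $(**)$, $P$ is a rim face, and its neighbors form a subpath of $Q$ whose ends are rim faces. This subpath has three faces if $k(P)=1$ and four if $k(P)=0$, and there is no other possibility.

Each of our frontiers has two further properties, which are immediate from its description. For an inner face $q$ of $Q$, the two neighbors of $q$ on $Q$ are joined by a path of large neighbors of $q$ in $N[M]$. For an end $f$ of $Q$, some face of $M$ is an end neighbor of $f$, and it is joined in the same way to the neighbor of $f$ on $Q$. Since the large faces of $B$ form a connected set, $(**)$ gives:

\vspace{3mm}

$(***)$ \emph{If $P$ is adjacent to all of $Q$, then $P$ is the only large face of $B$ outside $N[M]$, and the inner faces of $Q$ are interior.}

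\step{Claim 8.} \emph{No free face of $B^*$ is light.}

\vspace{3mm}

Suppose that $F$ is free and light. Its large neighbors form a frontier $Q$, whose only rim faces are its ends $f,f'$. So the isolated pentagon $P$ is adjacent to all of $Q$, and the large faces of $B$ are $F$, $P$ and those of $Q$. We may assume that $f\in B^*$. As $N[\{f,P\}]$ contains all large faces of $B$, the set $\{f,P\}$ is not removable. By $(*)$, both $f$ and $P$ are flanked. Hence $k(P)=1$, and $Q$ is a path $f,h,f'$.

So the large faces of $B$ form a wheel with hub $h$ and cycle $F,f,P,f'$, and the four faces of this cycle are free. The argument just given shows that, whenever one of the four is light, the opposite one is a light pentagon of $B^*$ with one $2$-vertex and no triangle as a neighbor. As $F$ and $f$ are light, all four are such pentagons. Therefore $T=B$, and $H$ consists of a cycle $v_1t_1v_2t_2v_3t_3v_4t_4v_1$, a cycle $s_1s_2s_3s_4s_1$, and the edges $v_is_i$.

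Give $v_1,v_3$ permitted colors. Give $s_1,s_3$ distinct blue colors which differ from those of $v_1,v_3$, respectively. Color $t_1,t_2,s_2,v_2$ with $4,5,6,7$, and color $t_3,t_4,s_4,v_4$ with $4,5,7,6$. This coloring of $H$ satisfies $(i),(ii)$, a contradiction which proves Claim 8.

\vspace{3mm}

Choose a free pair $F,F'$, if possible so that neither face is adjacent to $F_0$. By Claim 8, neither face is flanked, and neither has a triangle as a neighbor. So we may assume that $k(F)=0$. Let $f_1,\ldots,f_n$ be the run of $F$, where $f_n=F'$ and $n\ge3$. It is an induced path, and $f_2,\ldots,f_{n-1}$ are interior. By Claim 5(b), $\{F,f_r\}$ is removable whenever $1<r<n$.

For $y\in B\setminus N[F]$, let $I(y)$ be the set of indices $i$ such that $y$ is adjacent to $f_i$. There are three cases.

\step{Case 1: No set $I(y)$ contains two indices differing by more than $1$.}

\vspace{3mm}

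By Claim 5(d), $M=\{F,F'\}$ is removable. Let $F,f_{n-1},y_1,\ldots,y_s$ be the run of $F'$. By the assumption of Case 1, the path $f_1,\ldots,f_{n-1},y_1,\ldots,y_s$ is induced, and so it is a frontier $Q$. Only its ends are rim faces. Hence the isolated pentagon $P$ is adjacent to all of $Q$, and $n-1+s\le4$. By $(***)$, the large faces of $B$ are $F,F',P$ and those of $Q$.

The removable set $\{F,f_{n-1}\}$ also isolates a pentagon, and the only candidate is $y_2$. So $s=2$, $n=3$, $k(P)=0$ and $y_2\in B^*$. By $(*)$, $\{y_2,P\}$ is removable. The only large face of $B$ outside $N[\{y_2,P\}]$ is $F$. But $F$ has length $4$, a contradiction.

\vspace{3mm}

In each of the other two cases we find a removable set $M=\{F,f_r\}$, a frontier $Q$ from $f_1$ to $f_n$, and a set $W$ of interior faces, such that the large faces of $N[M]$ are $F$ and those of $W$ and $Q$. We then finish the two cases together.

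\step{Case 2: Some $I(y)$ is an interval $\{i,\ldots,j\}$ with $j\ge i+2$.}

\vspace{3mm}

Put $r=i+1$ and $W=\{f_{i+1},\ldots,f_{j-1}\}$. By $(**)$, the large neighbors of $f_l\in W$ are exactly $F,f_{l-1},y,f_{l+1}$. The frontier $Q$ is $f_1,\ldots,f_i,y,f_j,\ldots,f_n$. Its rim faces are $f_1$, $f_n$ and possibly $y$.

\step{Case 3: Neither Case 1 nor Case 2 holds.}

\vspace{3mm}

Then some $I(x)$ has a \emph{gap}, that is, it contains $i$ and $j\ge i+2$ but no index between them. Choose $x,i,j$ with $j-i$ minimum, and put $r=i+1$ and $W=\{f_r\}$.

By $(c_3)$, the dual cycle $F,f_i,x,f_j$ separates the surface. By $(c_4)$, all faces not in $T$ lie on one side of it, which we call the outside. Going around $F$, we see that $f_l$ is outside when $l<i$ or $l>j$, and that $f_r$ is inside. Every face inside is interior.

Let $F,f_{r-1},y_1,\ldots,y_s,f_{r+1}$ be the cycle of large neighbors of $f_r$. No $y_l$ is in $N[F]$ or equal to $x$, so each $y_l$ is inside. Thus $r\in I(y_l)\subseteq\{i,\ldots,j\}$. By the minimality of $j-i$, the set $I(y_l)$ has no gap. As Case 2 does not hold, it has at most two elements. Hence
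$$f_1,\ldots,f_{r-1},y_1,\ldots,y_s,f_{r+1},\ldots,f_n$$
is an induced path. This is the frontier $Q$, and only its ends are rim faces.

\step{Conclusion of Cases 2 and 3.}

\vspace{3mm}

Let $P$ be a pentagon isolated by $M$. Suppose first that $P$ is adjacent to all of $Q$. By $(***)$, the rim faces of $B$ are $F,f_1,P,f_n$, and they are free. Choose $f\in\{f_1,f_n\}$ in $B^*$. By Claim 8 and $(*)$, $\{f,P\}$ is removable. The pentagon which it isolates must be in $W$. It is therefore interior and has five large neighbors, none of them $f$. In Case 2 the faces of $W$ have only four large neighbors. In Case 3 the five neighbors would belong to $\{F\}\cup(Q-f)$, which has at most four elements. Both are contradictions.

So $P$ is not adjacent to all of $Q$, and we are in Case 2 with $y$ a rim face. We no longer need that $f_n=F'$. By symmetry we may thus assume that the run of $P$ is $f_1,\ldots,f_i,y$, where $i\in\{2,3\}$. By $(**)$, the large neighbors of $f_1$ are $F,f_2,P$. In particular, $f_1$ is free.

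We claim that $f_1\ne F_0$. Otherwise there is a free pair neither of whose faces is adjacent to $F_0$. If $B$ has a chord, this is Claim 7. If not, take $y$ and its end neighbor other than $P$; neither of them is $F$ or $f_1$, since $y$ is adjacent to neither. As $F$ is adjacent to $f_1$, this contradicts the choice of $F,F'$.

By Claim 8 and $(*)$, $\{f_1,P\}$ is removable. Let $P'$ be a pentagon which it isolates. The neighbors of $P'$ are among $F,f_2,\ldots,f_i,y$. If $i=3$, then the large neighbors of $f_2$ are $F,f_1,P,f_3$, so $f_2$ is not adjacent to $P'$. As $P'$ has at least three neighbors, they are exactly $F,f_i,y$.

The large neighbors of $f_i$ are $F,f_{i-1},P,y,f_{i+1}$, and hence $P'=f_{i+1}$. But $f_{i+1}$ is also adjacent to $f_{i+2}$. This contradiction completes the proof of Theorem~\ref{t1}.

\section{Wegner's bound on surfaces}

To apply Theorem~\ref{t1} we must dispose of short cycles in the dual. The nonseparating ones are paid for by the genus. For the separating ones we adapt the arguments for small edge cuts in \cite{t} and \cite{hjt}, taking care that no further edge is deleted.

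\begin{theorem}\label{t2}
Let $G$ be a graph of maximum degree at most $3$ and Euler genus $g$. Then $G$ has a set $S$ of at most $3g$ edges such that the square of $G-S$ is $7$-colorable.
\end{theorem}

\emph{Proof of Theorem \ref{t2}.}
We have to show that $\df(G)\le3g$. Let $G$ be a counterexample with as few edges as possible and no isolated vertices. It has more than $7$ vertices, and it is connected because the Euler genus is additive. Fix a $2$-cell embedding of Euler genus $g$.

\vspace{3mm}

\emph{Claim (1): $G$ is cubic.}

\vspace{3mm}

\emph{Proof of Claim (1).} A vertex of degree at most $2$ sees at most six vertices, so such vertices can always be colored last. In particular, $G$ has no $1$-vertex. Suppose that $v$ is a $2$-vertex with neighbors $a,b$. Let $G'$ be $G-v$, with the edge $ab$ added if it is absent. There is a set $S'$ of at most $3g$ edges such that $G'-S'$ has a coloring.

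If $ab\notin S'$, then the coloring extends to $G-S'$. If $ab\in S'$ is the added edge, then we replace it in $S'$ by $av$ and color $v$. If $ab\in S'$ is an edge of $G$, then $a,b,v$ all have degree at most $2$ in $G-S'$, and we color them anew. In each case $\df(G)\le3g$, a contradiction.

\vspace{3mm}

\emph{Claim (2): Every dual cycle of length at most $4$ separates the surface.}

\vspace{3mm}

\emph{Proof of Claim (2).} Suppose that $\gamma$ is such a cycle, possibly of length $1$ or $2$, and is nonseparating. Cut the surface along $\gamma$ and cap the holes with discs.

If $\gamma$ is two-sided, then the Euler genus drops by $2$. Deleting the edges crossed by $\gamma$, we get $\df(G)\le4+3(g-2)$.

If $\gamma$ is one-sided, then the Euler genus drops by $1$, and there is just one hole. One crossed edge can be redrawn through the cap. As $g$ is the Euler genus of $G$, there is at least one other crossed edge. Deleting the others, we get $\df(G)\le3+3(g-1)$. Both cases are contradictions.

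\vspace{3mm}

A separating dual cycle of length $k$ crosses $k$ edges. Their deletion divides $G$ into two parts $G_1,G_2$. After cutting and capping, these lie on surfaces of Euler genus $g_1,g_2$, where $g_1+g_2=g$. The new vertices introduced below are drawn in the caps.

\vspace{3mm}

\emph{Claim (3): The dual has no loops or multiple edges.}

\vspace{3mm}

\emph{Proof of Claim (3).} If $k=1$, then Lemma~\ref{join}, with all seven colors, gives $\df(G)\le\df(G_1)+\df(G_2)\le3g$. So the dual has no loop, and $G$ has no bridge.

Let $k=2$, and let the crossed edges be $x_1x_2,y_1y_2$ with $x_i,y_i$ in $G_i$. Their four ends are distinct since $G$ is cubic and bridgeless. Let $G_2'$ be $G_2$ with a new vertex $v$ joined to $x_2,y_2$. We show that
\begin{equation}\label{two}
\df(G)\le\df(G_1)+\df(G_2').
\end{equation}
The argument applies to any graph of maximum degree at most $3$ with a cut consisting of two disjoint edges.

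Delete optimal edge sets from $G_1$ and $G_2'$, and color what remains. If an edge at $v$ was deleted, then we delete the corresponding edge of the cut instead and use Lemma~\ref{join}. So assume that both edges at $v$ remain. Then $v,x_2,y_2$ have distinct colors.

For $i=1,2$, choose a color $\alpha_i$ which is absent from $x_i$, $y_i$ and the neighbors of $x_i$ in $G_i$. Choose $\alpha_i'\ne\alpha_i$ absent from $x_i$, $y_i$ and the neighbors of $y_i$ in $G_i$. Now permute the colors in $G_2'$ so that $x_2,y_2$ receive $\alpha_1,\alpha_1'$. If $x_1,y_1$ have the same color, let the permutation give that color to $v$. Otherwise let it send $\alpha_2,\alpha_2'$ to the colors of $x_1,y_1$, respectively. The two colorings then fit together. This proves (\ref{two}), and so $\df(G)\le3g$, a contradiction.

\vspace{3mm}

\emph{Claim (4): $G$ satisfies $(c_2)$.}

\vspace{3mm}

\emph{Proof of Claim (4).} An edge cut of $G$ corresponds to a subgraph of the dual with all degrees even. So $G$ is $3$-edge-connected by Claim (3). Consider a dual $3$-cycle crossing $x_1x_2,y_1y_2,z_1z_2$. Both $G_1$ and $G_2$ have an odd number of vertices.

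If one of them is a single vertex, then the three faces have a common vertex. If one of them has three vertices, then it is a $3$-cycle, which can be redrawn in the cap of the other side. By the minimality of $g$, its side is a disc, and the three faces are the neighbors of a triangle.

So assume that both parts have at least five vertices. Then the six ends are distinct. Let $G_i'$ be $G_i$ with a new vertex joined to $x_i,y_i,z_i$. Let $G_i''$ be $G_i$ with a new $3$-cycle whose vertices are matched to $x_i,y_i,z_i$. These four graphs have fewer edges than $G$. From each of $G_i',G_i''$ we delete at most $3g_i$ edges and color what remains.

Suppose that a new edge is deleted in one of them, say for $i=1$. Then $\df(G_1)\le3g_1-1$. Applying (\ref{two}) to $G-z_1z_2$, we get $\df(G)\le1+(3g_1-1)+3g_2$, a contradiction. So all new edges remain.

If $x_i,y_i,z_i$ have three distinct colors in $G_i''$ for both $i$, then together with the new $3$-cycle they have six distinct colors. We permute colors so that the $3$-cycle on each side agrees with the three ends on the other side. The colorings of $G_1$ and $G_2$ then fit together.

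Otherwise we may assume that, in $G_1''$, the vertices $x_1,y_1$ have color $1$, the vertex $z_1$ has color $1$ or $2$, and their partners on the $3$-cycle have colors $3,4,5$, respectively. Permute the colors of $G_2'$ so that the new vertex has color $1$ and $x_2,y_2,z_2$ have colors $3,4,5$. Then permute $2,6,7$ in $G_2'$ so that neither neighbor of $z_2$ in $G_2$ has color $2$. Again the colorings of $G_1$ and $G_2$ fit together. In both cases $\df(G)\le3g$, a contradiction which proves Claim (4).

\vspace{3mm}

Thus $G$ satisfies $(c_1)$--$(c_3)$. By (F2) it has a large face. Let $T$ consist of all the other faces. The neighbors of the omitted face form a cycle in the dual, so $T$ is connected, and $(c_4),(c_5)$ hold. We have $H(T)=G$, and $\beta(T)=g$ by Euler's formula. Theorem~\ref{t1} now gives $\df(G)\le3g$. This completes the proof of Theorem~\ref{t2}.

\begin{corollary}
If $G$ has maximum degree at most $3$ and Euler genus $g$, then the square of $G$ can be made $7$-colorable by deleting at most $6g$ of its vertices.
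\end{corollary}

\emph{Proof.} Delete from the square the ends of the edges in $S$. A path of length at most $2$ in $G$ between two of the other vertices contains no edge of $S$.

\vspace{3mm}

Here too the order of magnitude is best possible. The square of the Petersen graph is $K_{10}$, so $3g$ vertices must be deleted when $G$ consists of $g$ disjoint Petersen graphs.

\begin{thebibliography}{99}

\bibitem{c}
D.W.~Cranston, Coloring, list coloring, and painting squares of graphs (and other related problems).
{\em Electronic J. Combinatorics}, Dynamic Survey DS25.

\bibitem{ck}
D.W.~Cranston and S.-J.~Kim, List-coloring the square of a subcubic graph.
{\em J. Graph Theory} {\bf 57} (2008) 65--87.

\bibitem{dv}
H.N.~Djidjev and S.M.~Venkatesan, Planarization of graphs embedded on surfaces.
In {\em Graph-Theoretic Concepts in Computer Science (WG 1995)}, Lecture Notes in Computer Science {\bf 1017}, Springer (1995).

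\bibitem{hjt}
S.G.~Hartke, S.~Jahanbekam, and B.~Thomas, The chromatic number of the square of subcubic planar graphs.
{\em arXiv:1604.06504} (2016).

\bibitem{jt}
T.~Jensen and B.~Toft, Graph Coloring Problems.
{\em John Wiley, New York} (1995).

\bibitem{klno}
S.-J.~Kim, X.~Lian, A.~Nakamoto, and K.~Ozeki, The square of a subcubic planar graph without a 5-cycle is 7-choosable.
{\em arXiv:2512.24536}.

\bibitem{mt}
B.~Mohar and C.~Thomassen, Graphs on Surfaces.
{\em Johns Hopkins University Press, Baltimore} (2001).

\bibitem{t}
C.~Thomassen, The square of a planar cubic graph is $7$-colorable.
{\em J. Combinatorial Theory Ser. B} {\bf 128} (2018) 192--218.

\bibitem{w}
G.~Wegner, Graphs with given diameter and a coloring problem.
{\em Preprint, University of Dortmund} (1977).

\bibitem{large}
A proof of Wegner's conjecture for sufficiently large maximum degree.
{\em arXiv:2612.15150} (2026).

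\end{thebibliography}
\end{document}
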